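\documentclass[journal,12pt,onecolumn,draftclsnofoot,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\title{A Short Proof of the Sharp Rogers--Shephard\\Inequality for R\'enyi Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Han, Zhan, Zhou and Zhu recently proved that independent copies $X,X'$
of a log-concave random vector in $\R^n$ satisfy
$h_p(aX-bX')\le h_p(X)+n\log(a+b)$ whenever $a,b>0$ and
$1\le p\le\infty$. This confirmed a conjecture of Madiman and
Kontoyiannis on Shannon entropy. We give a short proof of their theorem.
Pr\'ekopa's theorem is applied once, to a weighted convolution of the
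functions $f(x/t)^t$, where $f$ is the density of $X$. The inequality
follows by restricting the resulting log-concave function to lines
through one point. No reduction to log-affine densities, lift to
dimension $n+1$, or conditioning is needed. The same function also gives
a shorter proof that, at finite orders, the only extremizers are
invertible affine images of products of exponential laws.
\end{abstract}

\section{Introduction}\label{sec:introduction}
\IEEEPARstart{T}{his} note concerns the entropy of the difference of two
independent copies $X,X'$ of a random vector in $\R^n$. If $X$ has
density $f$, its differential entropy is
\[
 h(X)=h(f)=-\int f\log f.
\]
Integrals are Lebesgue integrals over $\R^n$ unless another domain is
shown, logarithms are natural, and $0\log0=0$. We call $X$ log-concave
if it has a log-concave density.

The increment $h(X-X')-h(X)$ is the Ruzsa divergence of $X$ from itself,
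an entropic version of the quantity $\log(|A-A|/|A|)$ in additive
combinatorics \cite{MK}. For convex bodies the volume ratio $|A-A|/|A|$
is bounded by the Rogers--Shephard inequality \cite{RS}. For log-concave
$X$, the increment is at least $\frac n2\log2$ by the entropy power
inequality \cite{Stam}, and at most $n$ by a result of Bobkov and Madiman
\cite{BM13}. Madiman and Kontoyiannis \cite[Conjecture 1]{MK} conjectured
that the best upper bound on the line is $\log2$. Melbourne and Tkocz
\cite[Section VI]{MT} stated the conjecture in $\R^n$ and established the
analogous bound for R\'enyi orders $p\ge2$.

The three theorems below are due to Han, Zhan, Zhou and Zhu
\cite[Theorems 1, 3 and 4]{HZZZ}. Our contribution is a simpler way to
prove them.

\subsection{The Shannon bound}
Throughout, $E_1,\ldots,E_n$ are independent standard exponential
random variables.

\begin{theorem}[Shannon bound \cite{HZZZ}]\label{thm:Shannon}
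If $X$ is log-concave in $\R^n$ and $X'$ is an independent copy, then
\[
 h(X-X')\le h(X)+n\log2.
\]
The two sides agree exactly when $X$ is distributed as an invertible
affine image of $(E_1,\ldots,E_n)$.
\end{theorem}

\subsection{R\'enyi orders and equality cases}
The R\'enyi entropies of $X$, written $h_p(X)$ or $h_p(f)$, are
\[
 h_p(f)=\frac1{1-p}\log\int f^p\quad(1<p<\infty),\qquad
 h_1(f)=h(f),\qquad h_\infty(f)=-\log\|f\|_\infty.
\]

\begin{theorem}[Weighted R\'enyi bound \cite{HZZZ}]\label{thm:main}
Let $a,b>0$ and $1\le p\le\infty$. If $X$ is log-concave in $\R^n$ and
$X'$ is an independent copy, then $h_p(X)$ and $h_p(aX-bX')$ are finite
and
\begin{equation}\label{eq:main}
 h_p(aX-bX')\le h_p(X)+n\log(a+b).
\end{equation}
For no choice of $n,p,a,b$ can the constant $n\log(a+b)$ be lowered.
\end{theorem}

\begin{theorem}[Equality at finite orders \cite{HZZZ}]\label{thm:equality}
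For $a,b>0$ and $1\le p<\infty$, the two sides of \eqref{eq:main} agree
exactly when $X$ is distributed as an invertible affine image of
$(E_1,\ldots,E_n)$.
\end{theorem}

Theorem~\ref{thm:Shannon} is the case $p=a=b=1$ of these two statements.
The larger class of extremizers at $p=\infty$ is described in
Remark~\ref{rem:min-entropy}.

\subsection{Proof strategy}
The proof in \cite{HZZZ} has two stages. The first treats densities
proportional to $e^{-\ell}$ on a convex set $C$, with $\ell$ linear, by
means of weighted intersections of dilates of $C$. The second lifts a
general density to such a density in $\R^{n+1}$. To return to $\R^n$,
it conditions on $aX-bX'$ and applies Jensen's inequality to a mixture of
asymmetric Laplace laws.

We work with the given density throughout, and replace the dilates $tC$
by the \emph{perspectives} $f_t(x)=f(x/t)^t$. For $a+b=1$, the proof
rests on the single function
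\[
 G(r,s,z)=\int f_r(bx+z)\,f_s(ax-z)\dd x,
\]
which is log-concave by Pr\'ekopa's theorem. It contains both sides of
\eqref{eq:main}: $G(1,1,\cdot)$ is the density of $aX-bX'$, while
$G(bt,at,0)=t^n\int f^t$. The theorem follows from the log-concavity of
$G$ along lines through $(b,a,0)$, where $G=1$.

The equality cases also simplify. In \cite{HZZZ}, deficit identities for
the lift, involving conditional mutual information, first show that
$-\log f$ is affine on its domain. The domain is then shown to be a cone
by separate arguments for $p=1$ and $p>1$. Here equality at any finite
order gives one functional equation for $f$, which we solve directly.

\subsection{Related work and sources of the argument}
The two comparisons in our proof of Theorem~\ref{thm:main} are modeled
on the log-affine argument of \cite[Section III]{HZZZ}. For a log-affine
density, $G(b+at,a+bt,tz)$ equals the weighted intersection mass used
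there, up to a normalizing factor. What is new is that this argument can
be run for every log-concave density, and that one function supplies
both comparisons. For the equality cases we also follow \cite{HZZZ} in
keeping track of a concavity gap at an intermediate point and in using
Dubuc's theorem. The last step of that proof is a direct argument for
Yudin's theorem on finite-dimensional vector lattices \cite{Yudin}.

Fradelizi, Madiman and Wang \cite[Theorem 2.9]{FMW} combined perspectives
with Pr\'ekopa's theorem to show that $t^n\int f^t$ is log-concave in
$t$, an analogue of a result of Borell \cite{Borell}.
Lemma~\ref{lem:G} extends their argument to two factors. Products of two
perspectives occur in \cite{AAGJV}, in the study of Rogers--Shephard
inequalities for sup-convolutions; see \cite{Colesanti,MMZZ} for other
inequalities of that kind. For the sum $X+X'$, see Fu and Li \cite{FuLi}.

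Section~\ref{sec:preliminaries} lists the tools.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:equality} treats equality.
Section~\ref{sec:open} comments on two different laws.

\section{Preliminaries}\label{sec:preliminaries}
Log-concave densities are taken to be upper semicontinuous. R\'enyi
entropy is additive over independent coordinates, and
$h_p(c+TX)=h_p(X)+\log|\det T|$ for $c\in\R^n$ and invertible linear $T$.

The only nonelementary result needed for Theorem~\ref{thm:main} is
\emph{Pr\'ekopa's theorem} \cite{Prekopa}. Let $\Omega\subseteq\R^k$ be
convex, let $\Phi:\Omega\times\R^n\to[0,\infty)$ be log-concave, and
suppose that
\begin{equation}\label{eq:marginal}
 I(w)=\int\Phi(w,x)\dd x
\end{equation}
is finite for every $w\in\Omega$. Then $I$ is log-concave on $\Omega$.

For a log-concave density $f$, put
\[
 f_t(x)=f(x/t)^t,\qquad M(t)=\int f_t=t^n\int f^t,\qquad t>0.
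\]
The function $(t,x)\mapsto f_t(x)$ is log-concave on
$(0,\infty)\times\R^n$. Indeed, if
$(t,x)=(1-\lambda)(t_0,x_0)+\lambda(t_1,x_1)$, then $x/t$ is the convex
combination of $x_0/t_0$ and $x_1/t_1$ with weights $(1-\lambda)t_0/t$
and $\lambda t_1/t$. Apply the log-concavity of $f$ and raise the result
to the power $t$.

\begin{lemma}\label{lem:finite}
A log-concave probability density $f$ is bounded, and $\int f^t<\infty$
for all $t>0$. The entropies $h_p(f)$, $1\le p\le\infty$, are finite.
They tend to $h_1(f)$ as $p\downarrow1$ and to $h_\infty(f)$ as
$p\to\infty$.
\end{lemma}
\begin{IEEEproof}
For $0<t<1$, integrating $f(x)^tf(y)^{1-t}\le f(tx+(1-t)y)$ in $x$ gives
$f(y)^{1-t}\int f^t\le t^{-n}$ for every $y$. Hence $\int f^t<\infty$ and
$f$ is bounded. All positive powers of $f$ are therefore integrable, and
so is $f|\log f|\le C\sqrt f$. Since
$(y^\varepsilon-1)/\varepsilon\downarrow\log y$ as
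$\varepsilon\downarrow0$, monotone convergence gives
$(\int f^p-1)/(p-1)\to\int f\log f$, and the first limit follows. The
second is the convergence $\|f\|_p\to\|f\|_\infty$.
\end{IEEEproof}

\section{Convolutions of perspectives}\label{sec:proof}
Dividing $aX-bX'$ by $a+b$ lowers its entropy by $n\log(a+b)$. We may
therefore assume, here and in the rest of the paper, that
\[
 a,b>0,\qquad a+b=1.
\]
Let $f$ be the density of $X$. For $r,s>0$ and $z\in\R^n$, define
\begin{equation}\label{eq:G}
 G(r,s,z)=\int f_r(bx+z)\,f_s(ax-z)\dd x,\qquad g(z)=G(1,1,z).
\end{equation}
The integral is finite because $f_r$ is integrable and $f_s$ is bounded.

\begin{lemma}\label{lem:G}
The function $g$ is the density of $aX-bX'$, and
\begin{equation}\label{eq:identities}
 \int G(r,s,z)\dd z=M(r)M(s),\qquad G(bt,at,0)=M(t).
\end{equation}
The functions $G$, $g$ and $M$ are log-concave.
\end{lemma}
\begin{IEEEproof}
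The substitution $(u,v)=(bx+z,ax-z)$ preserves Lebesgue measure on
$\R^{2n}$ and satisfies $z=au-bv$. This identifies $g$ and proves the
first identity. The second holds because
$f_{bt}(bx)f_{at}(ax)=f(x/t)^{bt+at}=f_t(x)$. The integrand in
\eqref{eq:G} is log-concave in $(r,s,z,x)$, so $G$ is log-concave by
Pr\'ekopa's theorem. Both $g$ and $M$ are restrictions of $G$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $1<p<\infty$. We have $G(b,a,0)=M(1)=1$ and
\[
 (1,1,z)=\frac1p\,(b+ap,\,a+bp,\,pz)+\Bigl(1-\frac1p\Bigr)(b,a,0),
\]
so the log-concavity of $G$ gives
\begin{equation}\label{eq:pointwise}
 g(z)^p\ge G(b+ap,\,a+bp,\,pz).
\end{equation}
The log-concavity of $M$ gives $M(b+ap)\ge M(p)^a$ and
$M(a+bp)\ge M(p)^b$. Therefore
\begin{equation}\label{eq:chain}
 \int g^p\ge\int G(b+ap,\,a+bp,\,pz)\dd z
 =\frac{M(b+ap)\,M(a+bp)}{p^n}\ge\frac{M(p)}{p^n}=\int f^p,
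\end{equation}
that is, $h_p(g)\le h_p(f)$. Lemma~\ref{lem:finite}, applied to $f$ and
$g$, gives finiteness and the orders $p=1$ and $p=\infty$.

For sharpness, let $n=1$ and $f(x)=e^{-x}$ on $[0,\infty)$. Then
\eqref{eq:G} gives $g(z)=\exp(-\max\{z/a,-z/b\})$. For each $t>0$, the
sets $\{f>e^{-t}\}$ and $\{g>e^{-t}\}$ both have length $t$, so
$h_p(g)=h_p(f)$ at every order. By additivity and affine invariance,
every invertible affine image of $(E_1,\ldots,E_n)$ attains equality in
\eqref{eq:main}.
\end{IEEEproof}

\section{Equality cases}\label{sec:equality}
We now need \emph{Dubuc's theorem} on equality in the
Pr\'ekopa--Leindler inequality \cite{Dubuc}, also stated in
\cite[Theorem 1.1]{BFR}. We use it in the setting of
\eqref{eq:marginal}: if
\[
 I\Bigl(\frac{w_0+w_1}2\Bigr)^2=I(w_0)I(w_1)>0,
\]
then $\Phi(w_1,\cdot)/I(w_1)$ agrees almost everywhere with a translate
of $\Phi(w_0,\cdot)/I(w_0)$.

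We also use three standard facts from convex analysis
\cite{Rockafellar}. The sets $\{f\ge\lambda\}$, $\lambda>0$, of a
log-concave density are compact. Upper semicontinuous log-concave
functions with positive integrals that agree almost everywhere agree
everywhere. A nonzero closed convex cone containing no line is generated
by its extreme rays.

\begin{lemma}\label{lem:equation}
Suppose that $h_p(g)=h_p(f)$ for some $1\le p<\infty$. Then for each $z$
with $g(z)>0$ there is $\tau\in\R^n$ such that
\begin{equation}\label{eq:equation}
 f(bx+z)\,f(ax-z)=g(z)\,f(x-\tau),\qquad x\in\R^n.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The function $H_z(t)=G(b+at,a+bt,tz)$ is log-concave in $t\ge0$, with
$H_z(0)=1$ and $H_z(1)=g(z)$. It is continuous in $z$, being a rescaled
convolution of an integrable function with a bounded one. Hence
\[
 \theta(z)=\frac{g(z)}{H_z(1/2)^2}
\]
is continuous on the open set $U=\{g>0\}$, and $0<\theta\le1$.

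Let $t>1$. For $z\in U$, log-concavity at the points $1/2<1<t$ gives
$H_z(t)\le g(z)^t\theta(z)^{t-1}$. For $z\notin U$, we have $H_z(t)=0$ by
\eqref{eq:pointwise}. Since $\int H_z(t)\dd z\ge\int f^t$ by
\eqref{eq:chain}, it follows that
\begin{equation}\label{eq:gap}
 \int f^t\le\int_U g\,(g\theta)^{t-1},\qquad t>1.
\end{equation}
If $p>1$, take $t=p$ in \eqref{eq:gap}. If $p=1$, subtract $1$ from both
sides, divide by $t-1$, and let $t\downarrow1$; monotone convergence
gives $-h(f)\le-h(g)+\int_Ug\log\theta$. In either case the hypothesis
forces $\theta=1$ almost everywhere on $U$, and then everywhere on $U$ by
continuity.

Thus $H_z(1/2)^2=H_z(0)H_z(1)>0$ for $z\in U$. The integrands defining
$H_z(0)$ and $H_z(1)$ are $f(x)$ and $f(bx+z)f(ax-z)$. Dubuc's theorem
gives \eqref{eq:equation} for almost every $x$, and hence for every $x$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:equality}]
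Sufficiency was shown in Section~\ref{sec:proof}. Suppose that equality
holds. Translate $X$ so that $f$ is largest at $0$, and write
\[
 f=f(0)e^{-\psi},\qquad K=\{\psi<\infty\}.
\]
The function $\psi\ge0$ is convex and lower semicontinuous, $\psi(0)=0$,
and $K$ has nonempty interior.

\emph{Step 1: $\psi$ is positively homogeneous.}
Since $aK,bK\subseteq K$, we have $g(0)>0$. By \eqref{eq:equation} at
$z=0$, the function $\psi(bx)+\psi(ax)$ equals $\psi(x-\tau)$ plus a
constant. Both have minimum $0$, so the constant vanishes. Put
$Z=\{\psi=0\}$ and $\alpha=\max\{a,b\}<1$. Comparing zero sets gives
$Z/\alpha=Z+\tau$. The compact set $Z$ must then have diameter zero, so
$Z=\{0\}$ and $\tau=0$. Hence
\begin{equation}\label{eq:homogeneous}
 \psi(bx)+\psi(ax)=\psi(x),\qquad x\in\R^n.
\end{equation}
Let $x\in K$. By \eqref{eq:homogeneous}, the convexity bounds
$\psi(bx)\le b\psi(x)$ and $\psi(ax)\le a\psi(x)$ are equalities, so
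$\psi$ is linear on the segment $[0,x]$. Applying \eqref{eq:homogeneous}
to $x/\alpha$ shows that $x/\alpha\in K$. Thus $K$ is a cone, and $\psi$
is positively homogeneous and therefore subadditive.

\emph{Step 2: $\psi$ is linear on $K$.}
Any two translates of the cone $K$ have a common interior point, so $g>0$
everywhere. Given $u,v\in\R^n$, use \eqref{eq:equation} with $z=ab(u-v)$
and with $x+bu+av$ in place of $x$. By homogeneity, there are $m\in\R^n$
and $c\in\R$ such that
\begin{equation}\label{eq:translates}
 b\psi(x+u)+a\psi(x+v)=\psi(x+m)+c,\qquad x\in\R^n.
\end{equation}
Take $u\in K$ and $v=0$. Evaluating at $x=-m$ and at $x=0$, and then
using subadditivity, we get
\[
 \psi(m)+b\psi(u-m)+a\psi(-m)=\psi(m)+c=b\psi(u)\le b\psi(m)+b\psi(u-m).
\]
All terms are finite, so $\psi(m)+\psi(-m)\le0$. Hence $m=0$ and
$c=b\psi(u)$, and \eqref{eq:translates} becomes
$\psi(x+u)=\psi(x)+\psi(u)$ for $x\in K$. Therefore $\psi$ agrees on $K$
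with a linear functional $\ell$. The cone $K$ is closed because $\psi$ is
lower semicontinuous, and it contains no line because $\ell>0$ on
$K\setminus\{0\}$.

\emph{Step 3: $K$ is generated by a basis.}
We first show that, for nonzero $u,v$ on distinct extreme rays of $K$,
\begin{equation}\label{eq:cancel}
 y+u\in K\ \text{ and }\ y+v\in K\quad\Longrightarrow\quad y\in K.
\end{equation}
By \eqref{eq:translates}, $(K-u)\cap(K-v)=K-m$. This set contains $0$ and
$-m$, so $m$, $u-m$ and $v-m$ all belong to $K$. By extremality, $m$ lies
on both rays. Thus $m=0$, which proves \eqref{eq:cancel}.

Choose a basis $e_1,\ldots,e_n$ of $\R^n$ on extreme rays of $K$, with
$\ell(e_i)=1$. Suppose that some point of $K$ has a negative coordinate
in this basis, say the first. After rescaling and adding positive
multiples of the other basis vectors, we find a point
\[
 w=-e_1+\sum_{j\ge2}t_je_j\in K,\qquad t_j\ge0.
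\]
Take such a point with as few nonzero $t_j$ as possible. Since
$-e_1\notin K$, some $t_j$ is positive. The point $y=w-t_je_j$ satisfies
$y+t_je_j\in K$ and $y+e_1\in K$. Then $y\in K$ by \eqref{eq:cancel},
contrary to the choice of $w$.

Hence $K=\{\sum_it_ie_i:t_i\ge0\}$, and
$f(\sum_it_ie_i)=f(0)e^{-\sum_it_i}$ on $K$. This is the density of
$\sum_iE_ie_i$.
\end{IEEEproof}

\begin{remark}[Min-entropy]\label{rem:min-entropy}
With $\psi$ defined as above, equality holds at $p=\infty$ exactly when
$\psi$ is positively homogeneous \cite[Proposition 14]{HZZZ}. The proof
given there is already direct, and we recall it. The bound
$\psi(bx)+\psi(ax)\le\psi(x)$ gives $g(0)\ge f(0)$. If
$\|g\|_\infty=f(0)$, then \eqref{eq:homogeneous} holds almost everywhere,
hence everywhere, and the end of Step~1 gives homogeneity. Conversely, a
homogeneous $\psi$ satisfies $\psi(bx+z)+\psi(ax-z)\ge\psi(x)$, so
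$g\le f(0)$.
\end{remark}

\section{Different laws and an open problem}\label{sec:open}
Let $X,Y$ be independent with log-concave densities $f,k$, and suppose
that $\beta=\int f^bk^a>0$. Replace $f_s$ by $k_s$ in \eqref{eq:G}. The
new function is still log-concave, and its value at $(b,a,0)$ is $\beta$.
For the density $g$ of $aX-bY$, the computation \eqref{eq:chain} now
gives $\int g^p\ge\beta^{p-1}(\int f^p)^a(\int k^p)^b$ for $p>1$. Hence
\[
 h_p(aX-bY)\le a\,h_p(X)+b\,h_p(Y)-\log\int f^bk^a,\qquad 1\le p\le\infty.
\]
The last term vanishes only when $f=k$. This bound does not settle the
question from \cite[Section VIII]{HZZZ} of whether
$e^{h(X-Y)}\le e^{h(X)}+e^{h(Y)}$ for all independent log-concave
variables on the line.

\end{document}
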